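\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\HH{{\mathbb H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Becker's criterion for harmonic mappings]{A winding number proof of Becker's criterion for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\sl Key words:} Pre-Schwarzian derivative, harmonic mappings, Becker's criterion, argument principle.
\endgraf {\sl 2020 AMS Subject Classification}. Primary: 30C55;\, Secondary: 31A05.}

\begin{abstract}
In this paper we give a short, self-contained proof of the Becker-type univalence criterion for harmonic mappings due to Hern\'andez and Mart\'{\i}n. It consists in computing one winding number in two ways, and it does not assume the classical criterion for analytic functions. We also verify directly that the constant is sharp.
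\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\varphi$ be analytic in the unit disk $\D$, with $\varphi'\neq 0$, and let $P\varphi=\varphi''/\varphi'$ denote its \emph{pre-Schwarzian derivative}. Becker \cite{B} showed that the inequality
\begin{equation}\label{eq-Becker}
|zP\varphi(z)|\leq \frac{1}{1-|z|^2}\,,\quad z\in\D\,,
\end{equation}
forces $\varphi$ to be univalent. That no larger constant can replace $1$ is a theorem of Becker and Pommerenke \cite{BP}.
\par
There are two standard proofs of Becker's criterion. The original one embeds $\varphi$ in a Loewner chain (see also \cite[Chapter 6]{P}). The second, due to Ahlfors \cite{A}, extends a dilation of $\varphi$ to the Riemann sphere by an explicit formula. One then checks that the extension is a local homeomorphism, including along the circle and at infinity, and applies the monodromy theorem. Avkhadiev \cite{Av} also used the extension method for mappings that need not be analytic.
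\par\smallskip
Consider now a \emph{sense-preserving harmonic mapping} $f=h+\overline g$ in $\D$. This means that $h$ and $g$ are analytic, that $h'$ has no zeros, and that the \emph{dilatation} $\omega=g'/h'$ satisfies $|\omega|<1$. Hern\'andez and Mart\'{\i}n \cite{HM} associated with $f$ the pre-Schwarzian derivative
\begin{equation}\label{eq-Pf}
P_f=\frac{\partial}{\partial z}\log\left(|h'|^2-|g'|^2\right)
=\frac{h''}{h'}-\frac{\overline\omega\,\omega'}{1-|\omega|^2}
\end{equation}
and obtained the following result \cite[Theorem 8]{HM}.

\begin{other}\label{thm-main}
A sense-preserving harmonic mapping $f$ in $\D$, with dilatation $\omega$, is univalent whenever
\begin{equation}\label{eq-main}
|zP_f(z)|+\frac{|z\omega'(z)|}{1-|\omega(z)|^2}\leq\frac{1}{1-|z|^2}\,,\quad z\in\D\,.
\end{equation}
This is no longer true if the numerator $1$ on the right is replaced by any $c>1$.
\end{other}

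The proof in \cite{HM} combines the affine invariance of $P_f$ with Becker's criterion to show that $h+\lambda g$ is univalent for $|\lambda|<1$. It reaches $|\lambda|=1$ by Hurwitz's theorem and returns to $f$ through a result on stable univalence from \cite{HM-stable}. Sharpness is quoted from \cite{BP}. The same scheme appears in \cite{BHV} and, for a related criterion, in \cite{EH}; in both papers the return to $f$ is made by choosing $\lambda$ according to a given pair of points. Quasiconformal extensions and other Becker-type conditions are studied in \cite{HM-qc} and \cite{ANS}.
\par\medskip
The purpose of this paper is to prove Theorem~\ref{thm-main} without relying on any earlier univalence criterion. The main step is to compute the winding number of
\begin{equation}\label{eq-Phi}
\Phi(z)=\overline z\,\varphi(z)+(r^2-|z|^2)\,\varphi'(z)
\end{equation}
along the circle $|z|=r<1$. The boundary values show that it equals $N-1$, where $N$ is the number of zeros of $\varphi$ inside the circle. Condition (\ref{eq-Becker}) makes $\Phi$ reverse orientation at each of its own zeros, so the same winding number is at most $0$. Hence $N\leq 1$. A single identity then takes us from analytic functions to harmonic mappings.
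\par
In this way we dispense with Loewner chains, with the gluing and monodromy steps of the extension method, with affine invariance, and with Hurwitz's theorem. The only global tools in the proof of univalence are the argument principle and Green's theorem.
\par\smallskip
Several ingredients come from earlier work. The quotient $\Phi(z)/\overline z$ is the value at $r^2/\overline z$ of the extension used by Becker and Ahlfors, so our argument is closest to \cite{A}. What we have not found in the literature is the observation that, after clearing the denominator, it suffices to differentiate $\Phi$ at its zeros. The use of the functions $h+\lambda g$ goes back to Clunie and Sheil-Small \cite{CSS} and, in this problem, to \cite{HM}; we select $\lambda$ as in \cite{BHV,EH}. Section~\ref{sec-sharp}, on sharpness, is included to make the proof complete, and we claim no novelty for the example given there.

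\section{Background on winding numbers}\label{sec-background}

If $\Phi$ is a smooth complex-valued function without zeros on a positively oriented circle $\gamma$, its \emph{winding number} along $\gamma$ is
\[
W(\Phi,\gamma)=\frac{1}{2\pi}\int_\gamma d\arg\Phi\,.
\]
The winding number of a product is the sum of those of its factors. For a function analytic on and inside $\gamma$, the argument principle identifies it with the number of zeros inside $\gamma$. We need the equally standard counterpart for sense-reversing zeros (compare \cite{DHL}).

\begin{lem}\label{lem-index}
Let $\Phi$ be smooth near a closed disk and have no zeros on its boundary $\gamma$. If $|\Phi_z|<|\Phi_{\overline z}|$ at every zero of $\Phi$ in the disk, then $W(\Phi,\gamma)\leq 0$.
\end{lem}

\begin{proof}
Near a zero $z_0$, Taylor's formula gives
\[
\Phi(z)=\Phi_{\overline z}(z_0)\,\overline{(z-z_0)}\,(1+E(z))\,,
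\quad \lim_{z\to z_0}|E(z)|=\left|\frac{\Phi_z(z_0)}{\Phi_{\overline z}(z_0)}\right|<1\,.
\]
Thus $z_0$ is an isolated zero, and $\Phi$ has winding number $-1$ along small circles centered at $z_0$. By compactness, the number $m$ of zeros is finite. The form $d\arg\Phi$ is closed where $\Phi\neq0$, so Green's theorem, applied after removing a small disk around each zero, gives $W(\Phi,\gamma)=-m$.
\end{proof}

\section{The criterion of univalence}\label{sec-univalence}

In this section we prove the first assertion of Theorem~\ref{thm-main}, beginning with the case $\omega\equiv0$.

\subsection{Analytic functions}

\begin{prop}[Becker]\label{prop-Becker}
If $\varphi$ is analytic in $\D$, $\varphi'$ has no zeros, and (\ref{eq-Becker}) holds, then $\varphi$ is univalent.
\end{prop}

\begin{proof}
Suppose that $\varphi(a)=\varphi(b)$ with $a\neq b$. Subtracting a constant, we may assume that this common value is $0$. Choose $r$ with $\max\{|a|,|b|\}<r<1$ so that $\varphi$ has no zeros on the circle $\gamma=\{|z|=r\}$, and define $\Phi$ by (\ref{eq-Phi}). On $\gamma$ we have $\Phi=\overline z\varphi$, whence
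\begin{equation}\label{eq-winding}
W(\Phi,\gamma)=-1+W(\varphi,\gamma)\geq 1\,.
\end{equation}
On the other hand, differentiation gives
\[
\Phi_z=(r^2-|z|^2)\,\varphi''\,,\qquad
\overline z\,\Phi_{\overline z}=\overline z\varphi-|z|^2\varphi'=\Phi-r^2\varphi'\,.
\]
Let $z$ be a zero of $\Phi$ with $|z|<r$. Then $z\neq0$, because $\Phi(0)=r^2\varphi'(0)\neq 0$, and so $r^2-|z|^2<r^2(1-|z|^2)$. By (\ref{eq-Becker}), at this point
\[
|z\,\Phi_z|\leq\frac{r^2-|z|^2}{1-|z|^2}\,|\varphi'|<r^2|\varphi'|=|z\,\Phi_{\overline z}|\,.
\]
Lemma~\ref{lem-index} yields $W(\Phi,\gamma)\leq0$, which contradicts (\ref{eq-winding}).
\end{proof}

\subsection{Harmonic mappings}

\begin{proof}[Proof of univalence in Theorem~\ref{thm-main}]
Let $f=h+\overline g$ satisfy (\ref{eq-main}), and suppose that $f(a)=f(b)$. Choose $\lambda$ with $|\lambda|=1$ such that
\[
\lambda\,(g(a)-g(b))=\overline{g(a)-g(b)}\,,
\]
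and set $\varphi=h+\lambda g$. Then $\varphi(a)-\varphi(b)=f(a)-f(b)=0$, and $\varphi'=h'(1+\lambda\omega)$ has no zeros. From (\ref{eq-Pf}) we obtain
\[
P\varphi-P_f=\frac{\lambda\omega'}{1+\lambda\omega}+\frac{\overline\omega\,\omega'}{1-|\omega|^2}
=\frac{\lambda+\overline\omega}{1+\lambda\omega}\cdot\frac{\omega'}{1-|\omega|^2}\,.
\]
Since $|\lambda+\overline\omega|=|1+\lambda\omega|$, the triangle inequality and (\ref{eq-main}) show that $\varphi$ satisfies (\ref{eq-Becker}). By Proposition~\ref{prop-Becker}, $a=b$.
\end{proof}

\section{Sharpness of the constant}\label{sec-sharp}

We now turn to the second assertion of Theorem~\ref{thm-main}. Following Becker and Pommerenke \cite{BP}, we work first in the half-plane $\HH=\{\re\zeta>0\}$; the passage to the disk is an observation of Gehring (see the account in \cite{St}). To the best of our knowledge, the limiting case $\varepsilon=0$ of the function $F$ below is, up to normalization, the extremal function of \cite{BP}. It is built from a classical conformal mapping.

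\begin{lem}\label{lem-map}
The function $\psi(\tau)=1+\tau+e^\tau$ maps
\[
U=\{\tau\in\C\colon |\im\tau|<\pi,\ \re\psi(\tau)>0\}
\]
conformally onto $\HH$.
\end{lem}

\begin{proof}
Write $\tau=s+it$. For $t=\pm\pi$ we have $\re\psi=1+s-e^s\leq0$, and $\psi(\tau)\to\infty$ as $\tau\to\infty$ in the strip $|t|\leq\pi$. Hence $\psi\colon U\to\HH$ is proper. By Rouch\'e's theorem, the number of preimages of a point, counted with multiplicity, is locally constant, and therefore constant in $\HH$. In $U$, the function $\im\psi=t+e^s\sin t$ vanishes only for $t=0$, and $\psi'>0$ on the real axis. So the value $2=\psi(0)$ is taken exactly once, and the same holds for every value in $\HH$.
\end{proof}

For analytic $f$, the left side of (\ref{eq-main}) is $|zPf(z)|\leq|Pf(z)|$. The next proposition therefore completes the proof of Theorem~\ref{thm-main}.

\begin{prop}[Becker and Pommerenke]\label{prop-sharp}
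For each $\varepsilon>0$ there is a non-univalent analytic function $f$ in $\D$ such that $f'$ has no zeros and
\[
(1-|z|^2)\,|Pf(z)|\leq1+4\varepsilon\,,\quad z\in\D\,.
\]
\end{prop}

\begin{proof}
Let $\tau\colon\HH\to U$ be the inverse of $\psi$, and put
\[
u=e^{\tau}\,,\qquad F=e^{(1+\varepsilon)\tau}\,.
\]
Since $\tau'=1/(1+u)$, we get $F'=(1+\varepsilon)F/(1+u)\neq0$ and
\[
PF=\frac{1}{(1+u)^2}+\frac{\varepsilon}{1+u}\,.
\]
Now $\re\zeta=1+\log|u|+\re u$. The inequality $\log x\leq x-1$, used with $x=|u|^2$ and with $x=|u|$, gives
\begin{align*}
2\re\zeta&\leq 1+|u|^2+2\re u=|1+u|^2\,,\\
\re\zeta&\leq(|u|-1)+\re(1+u)\leq2\,|1+u|\,.
\end{align*}
Consequently,
\begin{equation}\label{eq-halfplane}
2\,(\re\zeta)\,|PF(\zeta)|\leq1+4\varepsilon\,,\quad \zeta\in\HH\,.
\end{equation}
\par
Let $t=\pi/(1+\varepsilon)$. The points $\pm it$ lie in $U$, since $\re\psi(\pm it)=1+\cos t>0$. Their images $\zeta_\pm=\psi(\pm it)$ are distinct points of $\HH$, and $F(\zeta_+)=F(\zeta_-)=-1$.
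\par
Take $R$ so large that both points belong to the disk $\{|\zeta-R|<R\}\subset\HH$, and define $f(z)=F(\zeta)$, where $\zeta=R(1+z)$. Then $f'$ has no zeros and $f$ is not univalent in $\D$. Finally, $R(1-|z|^2)\leq2R(1-|z|)\leq2\re\zeta$, so (\ref{eq-halfplane}) gives
\[
(1-|z|^2)\,|Pf(z)|=R(1-|z|^2)\,|PF(\zeta)|\leq1+4\varepsilon\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
L. Ahlfors, Sufficient conditions for quasiconformal extension, \emph{Ann. of Math. Studies} \textbf{79} (1974), 23--29.

\bibitem{Av}
F. G. Avkhadiev, Sufficient conditions for the univalence of quasiconformal mappings, \emph{Math. Notes} \textbf{18} (1975), 1063--1067.

\bibitem{ANS}
F. G. Avkhadiev, R. G. Nasibullin, and I. K. Shafigullin, Becker type univalence conditions for harmonic mappings, \emph{Russian Math. (Iz. VUZ)} \textbf{60} (2016), no. 11, 69--73.

\bibitem{B}
J. Becker, L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte Funktionen, \emph{J. Reine Angew. Math.} \textbf{255} (1972), 23--43.

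\bibitem{BP}
J. Becker and Ch. Pommerenke, Schlichtheitskriterien und Jordangebiete, \emph{J. Reine Angew. Math.} \textbf{354} (1984), 74--94.

\bibitem{BHV}
V. Bravo, R. Hern\'andez, and O. Venegas, Two-point distortion theorems for harmonic mappings, arXiv:2208.03280 (2022).

\bibitem{CSS}
J. Clunie and T. Sheil-Small, Harmonic univalent functions, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{9} (1984), 3--25.

\bibitem{DHL}
P. Duren, W. Hengartner, and R. S. Laugesen, The argument principle for harmonic functions, \emph{Amer. Math. Monthly} \textbf{103} (1996), 411--415.

\bibitem{EH}
I. Efraimidis and R. Hern\'andez, Harmonic mappings, univalence criteria and a theorem of Lehtinen, arXiv:2604.00269 (2026).

\bibitem{HM-qc}
R. Hern\'andez and M. J. Mart\'{\i}n, Quasiconformal extension of harmonic mappings in the plane, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 617--630.

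\bibitem{HM-stable}
R. Hern\'andez and M. J. Mart\'{\i}n, Stable geometric properties of analytic and harmonic functions, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{155} (2013), 343--359.

\bibitem{HM}
R. Hern\'andez and M. J. Mart\'{\i}n, Pre-Schwarzian and Schwarzian derivatives of harmonic mappings, \emph{J. Geom. Anal.} \textbf{25} (2015), 64--91; arXiv:1210.2330.

\bibitem{P}
Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{St}
D. Stowe, Injectivity and the pre-Schwarzian derivative, \emph{Michigan Math. J.} \textbf{45} (1998), 537--546.

\end{thebibliography}
\end{document}
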